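\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\dm}{\Delta m_{21}^2}
\newcommand{\sss}{\sin^2\theta_{12}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\eps}{\varepsilon}

\title{The Best Attainable Precision on the Solar Mixing Angle in
Experiments with Reactor Anti-Neutrinos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive lower limits on the error of $\sss$ which hold for every
arrangement of reactors and detectors with a given total exposure $X$.
We first prove a sharp limit for an arbitrary spectrum, with $\dm$ free,
which is attained only at the first minimum of the survival probability.
For a standard reactor spectrum we then show that the relative error is at
least $12.1\%/\sqrt{X}$, with $X$ in GW\,kT\,y, and that an ideal detector
at 52.5 km comes within about 2\% of this value. Finally we treat detectors
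with free normalization, for which the limit is $16.9\%/\sqrt{X}$ and is
approached within 5\% at a baseline of 43 km.
\end{abstract}

\section{Introduction}

The solar neutrino oscillation parameters are now measured best with reactor
anti-neutrinos. With 207.2 days of data at a baseline of 52.5 km, JUNO finds
$\sss=0.3036\pm0.0064$ and $\dm=(7.388\pm0.078)\times10^{-5}$ eV$^2$
\cite{juno26}. The collaboration expects a precision of about 0.5\% on $\sss$
after six years \cite{juno22}.

The principle behind this measurement is to place the detector at a minimum
of the survival probability (SPMIN) \cite{bcg}. In \cite{choubey} it led to
a baseline of 70 km and a precision of about 10\%, and it was pointed out
that averaging over reactors at different distances can spoil the
sensitivity \cite{shika}. Later numerical studies found optimal baselines of
50--70 km \cite{sado,bcgp,kopp}, or 40--60 km in the absence of
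geo-neutrinos \cite{kopp}. Ref.~\cite{kopp} also gives an analytical estimate
of the optimum for a single energy and fixed $\dm$. More recently, quantum
Fisher information has been used to bound the information carried by each
anti-neutrino at a given baseline \cite{frugiuele,chundawat}. The closest
work of this kind is \cite{shu}, which shows that JUNO extracts most of the
information on $\theta_{12}$ contained in the anti-neutrinos that reach it.

These studies evaluate particular set-ups. They leave open whether some
other arrangement, with several detectors, several reactors or a movable
source, could do substantially better at the same exposure. We answer this
question by bounding the sensitivity of all arrangements at once, and by
giving set-ups which nearly reach the bounds. The bounds include the
$1/L^2$ loss of flux and the correlation with $\dm$. They remain valid for
any energy resolution and any oscillation-independent background. The
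set-ups which approach them are idealized, and are not full experimental
forecasts.

The use of a fixed displacement of the nuisance parameters to certify an
optimum is taken from the theory of optimal experimental design
\cite{elfving}. All numbers below come from short sums evaluated by hand,
and no simulation is involved.

\section{Sensitivity of a General Reactor Experiment}

We write $x=\sss$, $c=\cos2\theta_{12}$, $A=1-c^2$ and
$c_{13}=\cos\theta_{13}$. As in \cite{choubey}, we take the vacuum survival
probability with the atmospheric oscillations averaged,
\begin{equation}
P_{ee}=c_{13}^4\,p,\qquad
p=1-A\sin^2\phi=\cos^2\phi+c^2\sin^2\phi,\qquad
\phi=\frac{\dm L}{4E}.
\label{prob}
\end{equation}
Corrections to this formula are discussed in section \ref{sec:corr}. The
first SPMIN for energy $E$ lies at $L_{\min}(E)=2\pi E/\dm$.

By a \emph{layout} we mean any list of reactor--detector pairs $r$, with
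baselines $L_r$ and exposures $X_r$. The exposure of a pair is the product of
thermal power, target mass, efficiency and time, and the total is
$X=\sum_rX_r$. A movable source or detector counts as one pair for each
position. The expected spectrum of events from the pair $r$ is
\begin{equation}
n_r(E)=c_{13}^4\,Y\,\frac{X_r}{L_r^2}\,f(E)\,p,
\end{equation}
where $Y$ is a constant and $f$ is the product of flux and cross section,
normalized to unity. We denote the average over $f$ by $\av{\cdots}$, and
define $\av{u}_*=\av{u/E^2}/\av{1/E^2}$.

Let the parameters be displaced in some direction with $\delta x=1$, and let
$\delta n$ be the corresponding derivative of the expected count $n$ in a
bin. For Poisson statistics the marginalized error $\sigma$ on $x$ is
given by
\begin{equation}
\frac1{\sigma^2}=\min\sum_{\rm bins}\frac{(\delta n)^2}{n},
\label{fisher}
\end{equation}
where the minimum is over the displacements of all other free parameters.
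This $\sigma$ is the Cram\'er--Rao limit for locally unbiased estimators, and
it is the usual $\Delta\chi^2=1$ error for large samples. Any particular
choice of displacement gives a lower limit on $\sigma$.

The Cauchy--Schwarz inequality gives
\begin{equation}
\frac{\left(\sum_k a_k\right)^2}{\sum_k n_k}\le\sum_k\frac{a_k^2}{n_k},
\qquad n_k>0 .
\label{cs}
\end{equation}
Hence the sum in (\ref{fisher}) cannot increase when we merge the signals
of different reactors, smear or bin the energy, or add a background which is
held fixed under the displacement. For a lower limit on $\sigma$ we may
therefore assume that the true energy and the reactor of origin are known
for every event.

We choose $\delta\ln\dm=-4c\nu/A^2$, with $\nu$ arbitrary, and hold everything
else fixed. Since $\delta A=4c$, we get
\begin{equation}
\delta p=-\frac{4c}{A}\,(1-p-\nu v),\qquad v=\phi\sin2\phi .
\label{dp}
\end{equation}
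It is convenient to define the \emph{efficiency} $\eps$ of a layout through
\begin{equation}
\frac1{\sigma^2}=16\,c_{13}^4\,N_*\,\eps,\qquad
N_*=XY\av{L_{\min}^{-2}} .
\label{eff}
\end{equation}
Here $N_*$ is the number of unoscillated events that would be collected if
each energy were observed at its own first SPMIN. It depends on the layout
only through $X$. From (\ref{fisher})--(\ref{eff}) we obtain, for every $\nu$,
\begin{equation}
\eps\le\sum_r\frac{X_r}{X}\,G_\nu(L_r)\le\sup_L G_\nu(L),
\label{master}
\end{equation}
where
\begin{equation}
G_\nu(L)=\frac{\kappa}{L^2}\av{\frac{(1-p-\nu v)^2}{p}},\qquad
\kappa=\frac{c^2}{A^2\av{L_{\min}^{-2}}} .
\label{G}
\end{equation}
An ideal detector has perfect resolution and no background. For such a
detector at a single baseline, with only $x$ and $\dm$ free, we have
$\eps=\min_\nu G_\nu(L)$.

\section{The optimality of the SPMIN}
\label{sec:spmin}

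Our first result holds for any spectrum, any layout and any value of $x$
with $0<A<1$. If $\dm$ is free, then $\eps\le1$, that is,
\begin{equation}
\sigma(\sss)\ \ge\ \frac{1}{4\cos^2\theta_{13}\,\sqrt{N_*}} .
\label{universal}
\end{equation}
Equality is attained by an ideal detector at the first SPMIN of a
monochromatic source, and it requires $\phi=\pi/2$ for all events.

To prove this we take $\nu=\nu_0\equiv2A/\pi^2$. Then $G_{\nu_0}=\av{g}_*$, with
\begin{equation}
g(\phi)=\left(\frac{\pi h}{2}\right)^2\frac{c^2}{p},\qquad
h(\phi)=\frac{\sin^2\phi}{\phi}-\frac{2}{\pi^2}\sin2\phi .
\label{g}
\end{equation}
Since $p\ge c^2$, it is enough to show that $|h|\le2/\pi$, with equality only
at $\phi=\pi/2$. For $\phi\ge\pi$ we have $|h|\le1/\pi+2/\pi^2<2/\pi$. For
$0<\phi<\pi$ we have $h\ge-2/\pi^2$, so only the upper limit remains. With
$t=\phi-\pi/2$ and $u=2t/\pi$,
\begin{equation}
1-\frac{\pi h}{2}=\sin^2t-\frac{u^2\cos^2t}{1+u}
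-\frac2\pi\cos t\,(\sin t-t\cos t).
\label{h}
\end{equation}

For $t>0$ we use $t\cos t\le\sin t\le t$. The first subtracted term is then
at most $(4/\pi^2)\sin^2t$. Also
$\sin t-t\cos t\le\sin t\,(1-\cos t)\le\sin^3t$, so the second is at most
$(1/\pi)\sin^2t$. Since $4/\pi^2+1/\pi<1$, (\ref{h}) is positive.

For $t<0$ the second subtracted term is negative. From
$\cos t=\sin\phi\le(\pi/2)(1+u)$, the first is at most $(2/\pi)\,t^2\cos t$.
Moreover
\[
t^2\cos t\le4\tan^2(t/2)\cos t=\frac{4\cos t}{(1+\cos t)^2}\,\sin^2t\le\sin^2t ,
\]
and (\ref{h}) is again positive. Thus $g\le1$, and (\ref{universal}) follows
from (\ref{master}). At $\phi=\pi/2$ we have $v=0$, so that $G_\nu=1$ for
every $\nu$ and the limit is attained.

We note that for fixed $\dm$ the $1/L^2$ factor favors a baseline shorter
than the SPMIN \cite{kopp}. Eq.~(\ref{universal}) shows that this advantage
disappears once $\dm$ is fitted, and that no combination of baselines
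restores it. An external measurement of $\dm$ with relative error $s$ adds
at most $(8c/\pi^2As)^2$ to the limit on $1/\sigma^2$, independently of $X$.

\section{Averaging over the Reactor Spectrum}
\label{sec:spec}

A reactor spectrum is broad, and (\ref{universal}) cannot be attained with it.
To find the true limit we use the JUNO best-fit values and
$\sin^2\theta_{13}=0.022$. This gives $c=0.3928$, $A=0.8457$ and
$\phi=0.09360\,L/E$, with $L$ in km and $E$ in MeV.

We take the fluxes $\exp(a_0-a_1E-a_2E^2)$ of \cite{vogel}, listed in
Table \ref{tab:flux}. For the inverse beta decay cross section we replace the
positron factor $E_ep_e$, where $E_e=E-1.293$ MeV, by
\begin{equation}
E_e^2-m_e^2/2=(E-E_+)(E-E_-),\qquad E_+=1.654,\quad E_-=0.932,
\end{equation}
for $E>E_+$, and by zero below. This expression is never smaller than
$E_ep_e$, and it adds less than 1\% to the total rate. We normalize to a
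yield of $5.84\times10^{-43}$ cm$^2$ per fission \cite{dayabay}, with 206 MeV
per fission and $7.2\times10^{31}$ protons per kT. Then
$Y=3.2\times10^5$ km$^2$/(GW\,kT\,y).

\begin{table}[t]
\centering
\begin{tabular}{c|cccc}
\hline\hline
isotope & fraction & $a_0$ & $a_1$ & $a_2$\\
\hline
$^{235}$U & 0.58 & 0.870 & 0.160 & 0.0910\\
$^{238}$U & 0.07 & 0.976 & 0.162 & 0.0790\\
$^{239}$Pu & 0.30 & 0.896 & 0.239 & 0.0981\\
$^{241}$Pu & 0.05 & 0.793 & 0.080 & 0.1085\\
\hline\hline
\end{tabular}

\vspace{3mm}
\begin{tabular}{c|ccccccccc}
\hline\hline
$i$ & 0&1&2&3&4&5&6&7&8\\
$10^3f_i$ & 4.6&12.8&24.5&39.6&57.7&77.4&96.6&112.1&120.8\\
\hline
$i$ & 9&10&11&12&13&14&15&16&17\\
$10^3f_i$ & 120.0&108.7&88.5&63.7&39.6&20.7&8.8&3.0&0.9\\
\hline\hline
\end{tabular}
\caption{The flux parameters, and the resulting weights
$f_i\propto E_if(E_i)$ at $E_i=1.8\,e^{i/10}$ MeV. The last weight includes
the tail of the spectrum.}
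\label{tab:flux}
\end{table}

We evaluate all averages by the trapezoidal rule in $\ln E$, with the weights
$f_i$ of Table \ref{tab:flux}. We find $\av{E^{-2}}=0.0752$ MeV$^{-2}$, and hence
\begin{equation}
\kappa=808~{\rm km}^2,\qquad N_*=85.4\,X,\qquad
\frac{\sigma}{x}=\frac{9.11\%}{\sqrt{\eps X}},
\label{numbers}
\end{equation}
with $X$ in GW\,kT\,y. At the baselines $L_j=52.5\,e^{j/10}$ km the phases are
$\phi=2.730\,e^{(j-i)/10}$, so each average is a sum of 18 terms. The results
are given in Table \ref{tab:sums}. As a check on the sums, five-point
differences of the tabulated $\av{p}$ reproduce the exact relation
$d\av{p}/d\ln L=-A\av{v}$ to about $10^{-3}$ or better.

\begin{table}[t]
\centering
\begin{tabular}{rc|ccrrc|ccc}
\hline\hline
$j$ & $L_j$/km & $\av{p}$ & $\av{1/p}$ & $\av{v}$ & $\av{v/p}$ & $\av{v^2/p}$
& $G_{\nu_0}$ & $\eps_{\rm known}$ & $\eps_{\rm free}$\\
\hline
$-6$ & 28.8 & 0.6436 & 1.7406 &&&&&&\\
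$-5$ & 31.8 & 0.5887 & 1.9835 &&&&&&\\
$-4$ & 35.2 & 0.5312 & 2.2846 &&&&&&\\
$-3$ & 38.9 & 0.4732 & 2.6326 & 0.675 & 1.579 & 1.409 & 0.447 & 0.281 & 0.250\\
$-2$ & 43.0 & 0.4182 & 3.0057 & 0.617 & 1.537 & 1.644 & 0.506 & 0.398 & 0.266\\
$-1$ & 47.5 & 0.3704 & 3.3726 & 0.504 & 1.349 & 1.926 & 0.541 & 0.491 & 0.241\\
0 & 52.5 & 0.3345 & 3.6936 & 0.333 & 1.000 & 2.257 & 0.547 & 0.537 & 0.206\\
1 & 58.0 & 0.3154 & 3.9246 & 0.112 & 0.501 & 2.628 & 0.524 & 0.524 & 0.179\\
2 & 64.1 & 0.3165 & 4.0250 & $-0.139$ & $-0.106$ & 3.039 & 0.475 & 0.460 & 0.163\\
3 & 70.9 & 0.3389 & 3.9686 & $-0.385$ & $-0.736$ & 3.531 & 0.407 & 0.366 & 0.155\\
4 & 78.3 & 0.3803 & 3.7549 &&&&&&\\
5 & 86.6 & 0.4353 & 3.4249 &&&&&&\\
\hline\hline
\end{tabular}
\caption{Averages over the reactor spectrum. Shown also are the function
$G_{\nu_0}$ and the efficiencies of an ideal single-baseline experiment with
known and with free normalization. Blank entries are not needed.}
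\label{tab:sums}
\end{table}

A table does not by itself exclude a larger value between its entries. We
therefore show that any average $F(L)=\av{U(\phi)}_*$ of a continuous
function $U\ge0$, with $\phi^2U/(1+\phi^2)$ bounded, obeys
\begin{equation}
F(L)\le1.013\,\max\{F(L_j),F(L_{j+1})\}\qquad(L_j\le L\le L_{j+1}).
\label{interp}
\end{equation}
As a function of $\ln L$, $F$ is the convolution of $U$ with the density $w$ of
$\ln E$ in the average $\av{\cdots}_*$. For each isotope,
$w\propto e^{-a_1E-a_2E^2}(E-E_+)(E-E_-)/E$. Let primes denote logarithmic
derivatives $d/d\ln E$ or $d/d\ln L$, and put
\[
\alpha=\frac{E_+}{E-E_+},\qquad\beta=\frac{E_-}{E-E_-},\qquad b=a_1E+2a_2E^2 .
\]
Then $(\ln w)'=1+\alpha+\beta-b$ and
$(\ln w)''\ge-\alpha(1+\alpha)-\beta(1+\beta)-2b$, so that
\begin{equation}
\frac{w''}{w}\ge(b-2)^2-3-\left[(2b-1)(\alpha+\beta)-2\alpha\beta\right].
\end{equation}

For $E\ge3.2$ MeV we minimize over $b$ and use $\alpha\le1.07$ and
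$\beta\le0.42$. This gives
$w''/w\ge-3-3(\alpha+\beta)-\alpha^2-\beta^2>-9$. For $E\le3.2$ MeV all four
isotopes have $b\le0.87E$. The square bracket is then at most
\[
\frac{4.50E^2-7.95E}{(E-E_+)(E-E_-)}<7 ,
\]
because $2.50E^2-10.15E+10.79$ has no real root. Hence $w''/w\ge-10$.
At the threshold the slope of $w$ jumps upwards, which adds a positive
delta function to $w''$. Summing over isotopes and convolving with $U$, we get
$F''+10F\ge0$.

Now let $C=\cos[\sqrt{10}\,\ln(L/L_c)]$, where $L_c=\sqrt{L_jL_{j+1}}$. On the
interval we have $[C^2(F/C)']'=C\,(F''+10F)\ge0$, so $F/C$ is largest at an end
point. Since $C\le1$ and $1/\cos(0.05\sqrt{10})<1.013$, (\ref{interp}) follows.
This is the standard maximum principle for trigonometrically convex
functions.

\section{Optimizing the Layout for $\sss$}
\label{sec:known}

We first allow the flux and the normalization of every detector to be known
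exactly. We find that every layout satisfies
\begin{equation}
\eps\le0.56,\qquad
\frac{\sigma(\sss)}{\sss}\ge\frac{12.1\%}{\sqrt{X/({\rm GW\,kT\,y})}} .
\label{known}
\end{equation}

By (\ref{master}) it is enough to bound $G_{\nu_0}(L)$ for all $L$. With
\[
S=\av{1/p}-2+\av{p},\qquad T=\av{v/p}-\av{v},\qquad V=\av{v^2/p},
\]
we have $G_\nu=\kappa\,(S-2\nu T+\nu^2V)/L^2$ and $\nu_0=0.1714$. The values for
$-3\le j\le3$ are in Table \ref{tab:sums}, and the largest is 0.547.

For short baselines we use $g\le c^2/p$, which was proved in section
\ref{sec:spmin}. Hence $g\le c^2/\hat p$, where $\hat p$ is $p$ evaluated at
$\min(\phi,\pi/2)$. This majorant does not decrease with $\phi$. Evaluating
its average at $L_{-4}$, we get
\begin{equation}
G_{\nu_0}(L)\le c^2\av{1/\hat p}_*\big|_{L_{-4}}=0.48\qquad(L\le L_{-4}).
\label{short}
\end{equation}

For long baselines we write $h=\sin\phi\,[\sin\phi/\phi-(4/\pi^2)\cos\phi]$.
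By the Cauchy--Schwarz inequality, the square of the bracket is at most
$p\,[1/(c\phi)^2+16/\pi^4]$. Thus $g\le\pi^2/(4\phi^2)+4c^2/\pi^2$, which is
below 0.32 for $\phi\ge\pi$. Let $\hat g$ equal 1 for $\phi\le\pi/2$,
$\max(c^2/p,\,0.32)$ for $\pi/2\le\phi\le\pi$, and 0.32 beyond. Then
$g\le\hat g$, and $\hat g$ does not increase with $\phi$. This gives
\begin{equation}
G_{\nu_0}(L)\le\av{\hat g}_*\big|_{L_4}=0.53\qquad(L\ge L_4).
\end{equation}

Between $L_{-4}$ and $L_4$ we apply (\ref{interp}). Altogether
$G_{\nu_0}\le1.013\times0.547<0.555$ for all $L$, which gives (\ref{known}).

An ideal detector at one baseline has
$\eps_{\rm known}=\kappa\,(S-T^2/V)/L^2$. At 52.5 km this equals 0.537, and
the error is $12.4\%/\sqrt X$. No layout, however elaborate, can therefore
reduce this error by more than about 2\%. A detector at 70.9 km needs 47\%
more exposure to reach the same precision.

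\section{Optimizing the Layout for a Free Normalization}
\label{sec:free}

At high exposure the prior on the absolute rate ceases to matter, and
$\theta_{12}$ is obtained from the shape of the spectrum. We now give each
detector its own free normalization. A detector may see any number of
reactors. We assume that their signals are not separated, and that their
proportions do not change during the period to which one normalization
applies. Every such layout satisfies
\begin{equation}
\eps\le0.29,\qquad
\frac{\sigma(\sss)}{\sss}\ge\frac{16.9\%}{\sqrt{X/({\rm GW\,kT\,y})}} .
\label{free}
\end{equation}

The argument of the previous section is not sufficient here. If the reactors
were separated, a close one would calibrate the detector at almost no cost
in exposure. We must show that no such gain arises in a mixed signal.
For this we construct a positive, non-increasing function $z(L)$ such that
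\begin{equation}
B(L)\equiv\frac{\kappa}{L^2}\av{\frac{(p-z)^2}{p}}
\le0.29\,z_0\,(2z-z_0),\qquad z_0=0.45,
\label{cert}
\end{equation}
for all $L$.

Let us first see that (\ref{cert}) implies (\ref{free}). Consider one
detector, with total exposure $X_d$. Let $\bar p$ and $\bar z$ be the means of
$p$ and $z(L_r)$ over its reactors, with weights proportional to $X_r/L_r^2$.
We hold $\dm$ fixed, and displace the logarithm of the normalization by
$(4c/A)(1/\bar z-1)$. By (\ref{dp}), the derivative of the normalized signal
is then $4c\,(\bar p-\bar z)/(A\bar z)$. The contribution of this detector to
$X\eps$ is at most
\begin{equation}
\frac{\kappa}{\bar z^2}\av{\frac{(\bar p-\bar z)^2}{\bar p}}
\sum_r\frac{X_r}{L_r^2}
\le\frac1{\bar z^2}\sum_rX_rB(L_r)
\le0.29\,X_d\,\frac{z_0(2\tilde z-z_0)}{\bar z^2},
\end{equation}
where we used (\ref{cs}) and (\ref{cert}), and
$\tilde z=\sum_rX_rz(L_r)/X_d$. Both $z$ and $1/L^2$ are non-increasing, so
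Chebyshev's sum inequality gives $\tilde z\le\bar z$. Therefore
$z_0(2\tilde z-z_0)\le\tilde z^2\le\bar z^2$. Summing over detectors we obtain
(\ref{free}).

\begin{table}[t]
\centering
\begin{tabular}{c|c|cc|c}
\hline\hline
range of $L$ & $z$ & $B$ at the ends & upper limit on $B$ & right side of (\ref{cert})\\
\hline
$L<L_{-6}$ & $\ge0.671$ & & 0.105 & $\ge0.116$\\
$L_{-6}$ to $L_{-5}$ & 0.61 & 0.0694,\ 0.0851 & 0.0862 & 0.1005\\
$L_{-5}$ to $L_{-4}$ & 0.56 & 0.0723,\ 0.0833 & 0.0844 & 0.0874\\
$L_{-4}$ to $L_{-3}$ & 0.50 & 0.0668,\ 0.0702 & 0.0711 & 0.0718\\
$L_{-3}$ to $L_{-2}$ & 0.44 & 0.0549,\ 0.0525 & 0.0557 & 0.0561\\
$L_{-2}$ to $L_{5}$ & $c$ & 0.0421,\ 0.0192 & 0.0427 & 0.0438\\
$L>L_{5}$ & $c$ & & 0.0398 & 0.0438\\
\hline\hline
\end{tabular}
\caption{The function $z(L)$ and the verification of (\ref{cert}).}
\label{tab:cert}
\end{table}

We present the function $z$ in Table \ref{tab:cert}. Where $z$ is constant,
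$B=\kappa\,[\av{p}-2z+z^2\av{1/p}]/L^2$ follows from Table \ref{tab:sums}, and
(\ref{interp}) applies to it. For $z=c$ the tabulated values decrease
steadily from $j=-2$ to $j=5$. Beyond $L_5$ we use $(p-c)^2/p\le(1-c)^2$, which
holds for $c^2\le p\le1$.

Below $L_{-6}$ we take $z$ to be $p(\phi_8)$, where $\phi_8$ is the phase at
$E_8=4.006$ MeV. This function decreases from 1 to 0.671. We have
$|p-z|\le A|\phi-\phi_8|$, and $(\phi-\phi_8)/L$ does not depend on $L$. With
$\hat p$ as in (\ref{short}), it follows that
\begin{equation}
B(L)\le\frac{\kappa A^2}{L_{-6}^2}
\av{\frac{(\phi-\phi_8)^2}{\hat p}}\bigg|_{L_{-6}}
=\frac{\kappa A^2}{L_{-6}^2}\times0.151=0.105 .
\end{equation}
This completes the verification of (\ref{cert}).

For an ideal detector at one baseline, minimizing (\ref{fisher}) over both the
normalization and $\dm$ gives
\begin{equation}
\eps_{\rm free}=\frac{\kappa}{L^2}\left[\av{1/p}-\frac1{\av p}
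-\frac{\left(\av{v/p}-\av v/\av p\right)^2}{\av{v^2/p}-\av v^2/\av p}\right].
\end{equation}
This equals 0.266 at 43.0 km, where the error is within 5\% of the limit
(\ref{free}). At equal exposure this baseline gives 29\% more information
than 52.5 km, and about 70\% more than 70.9 km. We note, however, that its
SPMIN lies at 2.6 MeV, inside the geo-neutrino window. We do not claim that the
gain survives when the geo-neutrino rate has to be fitted. The limit
(\ref{free}) holds in either case.

\section{Impact of the flux uncertainty and of geo-neutrinos}

The limit (\ref{known}) can be approached without any model of the flux, by
the familiar use of a near detector \cite{mikaelyan}. We assign a fraction
$\eta$ of the exposure to a detector at $L_n\ll L$, where oscillations are
negligible. We take its response to be identical to that of the far detector,
and $\theta_{13}$ to be known. The flux is left free at every energy.

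Let $n_f$ and $n_n$ be the far and near counts in an energy bin. Minimizing
(\ref{fisher}) over the flux in that bin leaves
$(\delta\ln p)^2\,n_f/(1+n_f/n_n)$. Since
$n_f/n_n\le(1-\eta)L_n^2/(\eta L^2)$, the choice $\eta=L_n/(L+L_n)$ gives
\begin{equation}
\eps\ge\frac{\eps_{\rm known}(L)}{(1+L_n/L)^2}.
\label{near}
\end{equation}
For $L_n=0.3$ km and $L=52.5$ km the error grows by at most 0.6\% of its value.
What has to be controlled is the relative normalization $N$ of the two
detectors. The shift it induces in the fit is
\begin{equation}
\delta x=-\frac{A}{4c}\,\frac{1-\av p-(T/V)\av v}{S-T^2/V}\,\frac{\delta N}{N},
\end{equation}
or $|\delta x/x|=0.55\,|\delta N/N|$ at 52.5 km.

Geo-neutrinos can be removed altogether by keeping only $E>E_6=3.28$ MeV. We
repeat the sums over $i\ge6$, with half weight at $i=6$ and with $N_*$
unchanged. At 70.9 km this gives $S=2.18$, $T=0.08$ and $V=1.60$ for the averages
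of $(1-p)^2/p$, $(1-p)v/p$ and $v^2/p$. The efficiency is $\eps=0.35$, whereas
at 52.5 km it drops below 0.1. The baseline proposed in \cite{choubey} is thus
well suited to a measurement above the geo-neutrino window. Eq.~(\ref{near})
applies to this set-up too.

We collect the results in Table \ref{tab:res}. The last column is for
$X=2400$ GW\,kT\,y, which corresponds to six years with 26.6 GW, 20 kT and
a combined efficiency and duty factor of 75\%. At this exposure no layout can
improve on the JUNO projection of about 0.5\% by more than a factor of about two.
The ideal near--far set-up reaches 0.26\% with no flux model. With the
geo-neutrino window discarded as well, it reaches 0.32\%. These two figures are
statistical errors, while the JUNO projection includes backgrounds and
systematic errors.

\begin{table}[t]
\centering
\begin{tabular}{c|c|ccc}
\hline\hline
normalization & layout & $\eps$ & $\sqrt X\,\sigma/x$ & $\sigma/x$ at $X=2400$\\
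\hline
known & any & $\le0.56$ & $\ge12.1\%$ & $\ge0.248\%$\\
known & 52.5 km & 0.537 & 12.4\% & 0.254\%\\
known & 70.9 km & 0.366 & 15.1\% & 0.307\%\\
known & 70.9 km, $E>3.28$ MeV & 0.35 & 15.4\% & 0.31\%\\
\hline
free & any & $\le0.29$ & $\ge16.9\%$ & $\ge0.345\%$\\
free & 43.0 km & 0.266 & 17.6\% & 0.360\%\\
free & 52.5 km & 0.206 & 20.0\% & 0.409\%\\
free & 70.9 km & 0.155 & 23.1\% & 0.472\%\\
\hline\hline
\end{tabular}
\caption{The limits on the $1\sigma$ relative error of $\sss$, and the errors
of ideal single-baseline experiments. $X$ is in GW\,kT\,y, and $\dm$ is free
throughout.}
\label{tab:res}
\end{table}

\section{Impact of additional reactors}

The same formalism tells us when a new reactor helps, a question raised by
Shika-2 for KamLAND \cite{choubey,shika}. We keep all parameters other than $x$
fixed. A bin with $n$ unoscillated events and mean probability $\bar p$
carries information proportional to $n(1-\bar p)^2/\bar p$. Let a new reactor
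add $n'$ unoscillated events with probability $p'$. We use the inequality
$a^2/d\ge2ta-t^2d$ for $d>0$, with $t=(1-\bar p)/\bar p$. It shows that the
change in the above quantity is at least
\begin{equation}
n'\,\frac{1-\bar p}{\bar p}\left[2-\frac{1+\bar p}{\bar p}\,p'\right],
\end{equation}
with equality to first order in $n'$. A reactor of any power therefore helps
in this bin if $p'<2\bar p/(1+\bar p)$, and a weak one does harm if $p'$ is
larger. For a distant reactor, with $p'=1-A/2$, the harm occurs wherever
$\bar p<0.41$. This includes the whole neighborhood of the SPMIN.

\section{Impact of the atmospheric oscillations and other corrections}
\label{sec:corr}

A detector which resolves the atmospheric oscillations could in principle
learn more than (\ref{prob}) allows. The exact vacuum amplitude is
$a=c_{13}^2\,a_\odot+\sin^2\theta_{13}\,e^{i\psi}$, with
$a_\odot=\cos\phi+ic\sin\phi$ and $|a_\odot|^2=p$. We use the displacement of
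section \ref{sec:spmin}, for which $\xi\equiv\delta\ln\dm=-8c/(\pi^2A)$, and hold
the atmospheric phase $\psi$ fixed. Writing
$\delta a_\odot=(R+iJ)\,a_\odot/\sqrt p$, we find
\[
|R|=\frac{4\phi}{\pi}\sqrt g,\qquad J=\frac{\xi c\,\phi-\sin2\phi}{\sqrt p},\qquad
\frac{(\delta P_{ee})^2}{P_{ee}}=4c_{13}^4\,(R\cos\gamma+J\sin\gamma)^2,
\]
where $\gamma=\arg(a/a_\odot)$.

With $\tau=\tan^2\theta_{13}/\sqrt p<1$ we have $|\sin\gamma|\le\tau$. The average
of $e^{2i\gamma}$ over $\psi$ is $1-\tau^2$, as is seen by expanding in powers of
$\tau$. Thus $\sin\gamma\cos\gamma$ averages to zero and $\sin^2\gamma$ to
$\tau^2/2$. Next, $|\sin2\phi|/(\phi p)\le3.12$. This follows from
$p\ge\cos^2\phi$ for $\phi\le1$, and from $p\ge c\,|\sin2\phi|$ for $\phi\ge1$. Since
$|\xi|c/p\le0.96$, we get $|J|\tau\le4.1\,\phi\tan^2\theta_{13}$. The function
$g_3$ which replaces $g$ for three flavors therefore obeys
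\begin{equation}
\sqrt{g_3}\le\sqrt g+0.073,\qquad
\overline{g_3}\le g+0.003,
\end{equation}
where the bar denotes the average over $\psi$.

The average is taken here on the information, and so it allows for perfect
energy resolution. It is appropriate at long baselines, since $\psi$ advances by
$2\pi$ while $\phi$ changes by only 0.1. The bound 0.555 then becomes 0.558,
and (\ref{known}) stands. For $L\le L_{-6}$ no averaging is needed. There the
majorant in (\ref{short}) gives $G_{\nu_0}\le0.35$, and
$(\sqrt{0.35}+0.073)^2<0.45$. The limit (\ref{free}) has been derived for the
probability (\ref{prob}) only.

We have neglected matter effects, whose relative size
$2\sqrt2\,G_FN_eE/\dm$ is about 1\% at the relevant energies. The constants in
(\ref{known}) and (\ref{free}) also refer to the spectrum of section
\ref{sec:spec}. For fixed $\nu_0$ and $z(L)$, both bounds on $1/\sigma^2$ are
integrals of non-negative functions against that spectrum. If the true
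spectrum exceeds it by at most a factor $K$ at each energy, the limits on
$\sigma$ are lowered by at most a factor $\sqrt K$.

\section{Conclusions}

We have obtained limits on the precision of $\sss$ which apply to every layout
of a reactor disappearance experiment. For a monochromatic source and free
$\dm$, the first SPMIN is exactly optimal. For a reactor spectrum with known
normalization the relative error is at least $12.1\%/\sqrt X$, and a single
baseline of 52.5 km comes within about 2\% of this limit. If each detector has
a free normalization the limit is $16.9\%/\sqrt X$. In the absence of
backgrounds it is approached within 5\% at 43 km. Little can thus be gained
by distributing the exposure over several far baselines. At the JUNO baseline,
the main improvement still possible at fixed exposure is a factor of 1.6 in
the statistical error, and it requires a precise near-to-far normalization.

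\begin{thebibliography}{99}

\bibitem{juno26} JUNO Collaboration, arXiv:2609.37895; the values are as quoted in
M.~Beccaria and C.~A.~Ternes, arXiv:2606.13362.

\bibitem{juno22} A.~Abusleme {\it et al.} (JUNO Collaboration), arXiv:2204.13249.

\bibitem{bcg} A.~Bandyopadhyay, S.~Choubey and S.~Goswami,
Phys.\ Rev.\ D {\bf 67}, 113011 (2003).

\bibitem{choubey} S.~Choubey, {\it Solar Neutrino Oscillation Parameters in
Experiments with Reactor Anti-Neutrinos}, contribution to NO-VE, Venice
(arXiv, February 2004).

\bibitem{shika} A.~Bandyopadhyay, S.~Choubey, S.~Goswami and S.~T.~Petcov,
Phys.\ Lett.\ B {\bf 581}, 62 (2004).

\bibitem{sado} H.~Minakata, H.~Nunokawa, W.~J.~C.~Teves and R.~Zukanovich Funchal,
arXiv:hep-ph/0407326.

\bibitem{bcgp} A.~Bandyopadhyay, S.~Choubey, S.~Goswami and S.~T.~Petcov,
arXiv:hep-ph/0410283.

\bibitem{kopp} J.~Kopp, M.~Lindner, A.~Merle and M.~Rolinec, arXiv:hep-ph/0606151.

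\bibitem{frugiuele} C.~Frugiuele, M.~G.~Genoni, M.~Ignoti and M.~G.~A.~Paris,
arXiv:2602.16534.

\bibitem{chundawat} N.~R.~S.~Chundawat and Y.-F.~Li, arXiv:2602.07991.

\bibitem{shu} Y.-h.~Shu, N.~R.~S.~Chundawat, L.~A.~Delgadillo and Y.-F.~Li,
arXiv:2609.10383.

\bibitem{elfving} G.~Elfving, Ann.\ Math.\ Statist.\ {\bf 23}, 255 (1952);
F.~Pukelsheim, {\it Optimal Design of Experiments} (Wiley, New York, 1993).

\bibitem{vogel} P.~Vogel and J.~Engel, Phys.\ Rev.\ D {\bf 39}, 3378 (1989).

\bibitem{dayabay} Daya Bay Collaboration, arXiv:2501.00746.

\bibitem{mikaelyan} L.~A.~Mikaelyan and V.~V.~Sinev,
Phys.\ Atom.\ Nucl.\ {\bf 63}, 1002 (2000).

\end{thebibliography}

\end{document}
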